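\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\iso{\buildrel \sim\over\to}
\def\CB{{\mathcal{B}}}
\def\CK{{\mathcal{K}}}
\def\Bs{{\mathbf{s}}}
\def\End{\operatorname{End}\nolimits}
\def\Hom{\operatorname{Hom}\nolimits}
\def\id{\operatorname{id}\nolimits}
\def\mModgr{\operatorname{\!-modgr}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short construction of the $2$-braid group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Many braid group actions in representation theory and in link homology
are governed by Rouquier's complexes of bimodules over a polynomial
algebra. Let $(W,S)$ be a Coxeter system, with braid group $B_W$, and let
$A$ be the algebra of polynomials on its reflection representation. The
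main theorem of \cite{Rou} (Theorems 3.5 and 3.7 there) says that the
complexes $F_s=[A\otimes_{A^s}A\to A]$, viewed in the homotopy category,
\begin{enumerate}
\item[(i)] are invertible,
\item[(ii)] satisfy the braid relations,
\item[(iii)] do so coherently, so that they define an action of $B_W$ on
$K^b(A\mModgr)$ and a strict rigid monoidal category $\CB_W$, the
$2$-braid group.
\end{enumerate}
We give a proof of this theorem whose only prerequisite is the formalism
of cones in a homotopy category. Our assumptions are slightly weaker than
those of \cite{Rou}.

\smallskip
The difficulty lies in (ii). Rouquier starts from Soergel's results on
dihedral groups \cite{Soe}, finds the terms of the minimal complex of
$F_sF_tF_s\cdots$, and then classifies the differentials that these terms
can carry. A diagrammatic computation of the minimal complex is given in
\cite[Chapter 9]{AMRW}. Achar, Riche and Vay \cite{ARV} obtain the braid
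relations from a recollement formalism, which rests on the double leaves
basis of \cite{EW}, and Maltoni \cite{Mal} obtains them by extending the
calculus of \cite{EW} to complexes. These three works take place in the
diagrammatic Hecke category, and they allow realizations that we do not
consider.

We do not compute $F_sF_tF_s\cdots$. We compute instead
$\cdots F_sF_t\,(A\otimes_{A^s}A)$, which has at most \emph{two} terms,
whatever the number $n<m_{st}$ of factors $F$. Its terms are algebras of
functions on subsets of $W$, and its differential is restriction. For
$n=m_{st}-1$ the result is unchanged when left and right are exchanged,
and the braid relation follows by taking cones. There is no use of
indecomposable Soergel bimodules, Jones--Wenzl projectors or light
leaves, and the only spaces of morphisms we need are
$\Hom(A\otimes_{A^s}A,A)=k$ and $\End(A)=k$.

\smallskip
Several ideas come from earlier work. Deducing a braid relation from the
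fact that one twist is conjugate to another is the method of Seidel and
Thomas \cite[Lemma 2.11 and Proposition 2.13]{SeiTho}; see \cite{An} for
spherical functors and \cite[\S 2.2.2]{He} for zigzag algebras of
dihedral type. For $m_{st}=3$ it is also the familiar ``Kauffman trick''
for the third Reidemeister move. The commutation relation of
Proposition~\ref{slide} is known: it is a case of the results of Elias
and Hogancamp on relative half twists \cite{EH}, where Rouquier's theorem
is taken as given. Our two-term complexes are induced from the dihedral
case of Patimo's singular Rouquier complexes \cite{Pa}. Splitting a
bimodule by a linear form that vanishes on two graphs is Soergel's device
\cite[Proposition 4.6]{Soe}, also used in \cite[Lemma 3.1]{Rou}. What we
add is the recursion of Lemma~\ref{step}, with its direct proof, and the
observation that it suffices for (ii).

\smallskip
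In \S\ref{secinv} we fix the setting and prove (i). We prove (ii) in
\S\ref{secfun} and \S\ref{secbraid}. The passage to (iii) in
\S\ref{secrig} is Rouquier's argument, phrased with cohomology classes.
We do not revisit the applications to category $\mathcal{O}$ and to flag
varieties in \cite[\S4 and \S5]{Rou}.

\section{Invertible complexes}
\label{secinv}
\subsection{Setting}
\subsubsection{}
Let $(W,S)$ be a Coxeter system and let $m_{st}$ be the order of $st$,
for $s,t\in S$. We write $\Bs$ for the generator of $B_W$ attached to
$s$. Let $V$ be a finite dimensional representation of $W$ over a field
$k$, and let $A$ be the symmetric algebra of $V^*$, with $V^*$ in degree
$1$. For a reflection $r$ of $W$, let $H_r$ be the subspace of $V^*$
fixed by $r$. We assume throughout that
\begin{itemize}
\item[(H)] every $H_r$ is a hyperplane, and $H_r\ne H_{r'}$ whenever
$r\ne r'$ are reflections of a finite subgroup $\langle s,t\rangle$ with
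$s,t\in S$.
\end{itemize}

This holds in the setting of \cite{Rou}, where $V$ is the reflection
representation, supposed faithful, and $2m_{st}$ is invertible in $k$
when it is finite. Indeed, if $H_r=H_{r'}$, then $rr'$ fixes a hyperplane
pointwise and has determinant $1$, so it acts as $1+\nu$ with $\nu^2=0$.
From $1=(1+\nu)^{m_{st}}=1+m_{st}\nu$ we get $\nu=0$, hence $r=r'$.

\smallskip
For $s\in S$ and $x\in V^*-H_s$, we have
\begin{equation}
\label{basis}
A=A^s\oplus xA^s.
\end{equation}
The sum contains $V^*$, and it is a subalgebra because
$x^2=(x+s(x))x-xs(x)$. It is direct because $a+xb=0$ with $a,b\in A^s$
implies $(x-s(x))b=0$.

\subsubsection{}
By a bimodule we mean a graded $(A\otimes_kA)$-module that is finitely
generated over each factor. Morphisms have degree $0$, and
$M(1)_i=M_{i+1}$. Let $\CK$ be the homotopy category of bounded complexes
of bimodules. It is monoidal for $MN=M\otimes_AN$, and it acts on the
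bounded homotopy category $K^b(A\mModgr)$ of finitely generated graded
$A$-modules.

The cocone of a morphism is its cone shifted by $[-1]$. Isomorphic arrows
of $\CK$ have isomorphic cocones. We write $[L\to M]$ for a complex with
$L$ in degree $0$ and $M$ in degree $1$.

Exchanging the left and right actions gives a self-equivalence
$M\mapsto M^\tau$ of $\CK$, with $(MN)^\tau\simeq N^\tau M^\tau$.

\subsection{The generators}
\subsubsection{}
Let $s\in S$. Put $D_s=A\otimes_{A^s}A$, let $\mu_s:D_s\to A$ be the
multiplication, and put
$$F_s=F_\Bs=[D_s\xrightarrow{\mu_s}A].$$
All our computations of products use the following observation.

\begin{lemma}
\label{cocone}
Let $M\in\CK$. Suppose that $M=N\oplus N'$ as a complex of graded
$(A^s,A)$-bimodules, with $N'$ contractible. Then $F_sM$ is isomorphic in
$\CK$ to the cocone of the multiplication map $A\otimes_{A^s}N\to M$.
\end{lemma}

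\begin{proof}
The complex $F_sM$ is the cocone of $A\otimes_{A^s}M\to M$, and the
inclusion $A\otimes_{A^s}N\to A\otimes_{A^s}M$ is a homotopy equivalence.
\end{proof}

\subsubsection{}
\label{secinverse}
Fix $x_s\in V^*-H_s$. As $x_s+s(x_s)$ is invariant, we can put
$$c_s=x_s\otimes1-1\otimes s(x_s)=1\otimes x_s-s(x_s)\otimes1\in D_s.$$
By (\ref{basis}), the pair $(1\otimes1,c_s)$ is a basis of $D_s$ both as
a right and as a left $A$-module. The element $c_s$ commutes with $A^s$,
and
$$x_sc_s-c_sx_s=\bigl(x_s^2-x_s(x_s+s(x_s))+x_ss(x_s)\bigr)\otimes1=0.$$
So $a\mapsto ac_s$ defines a complex of bimodules
$$F_{\Bs^{-1}}=\bigl(0\to A\to D_s(1)\to0\bigr),$$
placed in degrees $-1$ and $0$. The flip $a\otimes b\mapsto b\otimes a$
of $D_s$ preserves $\mu_s$ and $c_s$. Hence $\tau$ fixes $D_s$, $F_\Bs$
and $F_{\Bs^{-1}}$ up to isomorphism.

\begin{prop}
\label{inverse}
We have $F_\Bs F_{\Bs^{-1}}\simeq A\simeq F_{\Bs^{-1}}F_\Bs$ in $\CK$.
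\end{prop}

\begin{proof}
As a complex of $(A^s,A)$-bimodules, $F_{\Bs^{-1}}$ is the direct sum of
$N=(1\otimes A)(1)$, in degree $0$, and of the contractible complex
$A\iso(c_sA)(1)$. The map $A\otimes_{A^s}N\to F_{\Bs^{-1}}$ is the
inclusion of the term of degree $0$, and its cocone is homotopy
equivalent to $A$. Lemma~\ref{cocone} gives the first isomorphism, and
applying $\tau$ gives the second.
\end{proof}

\section{The $2$-braid group}
\subsection{Functions on subsets of $W$}
\label{secfun}
\subsubsection{}
An element $f$ of $A\otimes_kA$ defines a function $W\to A$, by the rule
$$(a\otimes b)(w)=a\,w(b).$$
For a finite subset $X$ of $W$, let $D(X)$ be the algebra of functions
$X\to A$ obtained in this way. It is a graded quotient of $A\otimes_kA$,
and a bimodule. For $X\subset Y$, restriction of functions is surjective
and gives a complex
$$E(Y,X)=[D(Y)\to D(X)].$$

The element $a\otimes1+b\otimes x_s$ takes the values $a+bx_s$ at $1$ and
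$a+b\,s(x_s)$ at $s$, and these vanish together only if $a=b=0$. So the
surjection $D_s\to D(\{1,s\})$ is bijective:
\begin{equation}
\label{start}
D_s\simeq E(\{1,s\},\emptyset).
\end{equation}
Since $(b\otimes a)(w^{-1})=w^{-1}\bigl((a\otimes b)(w)\bigr)$, the flip
of $A\otimes_kA$ induces an isomorphism
\begin{equation}
\label{flip}
E(Y,X)^\tau\simeq E(Y^{-1},X^{-1}).
\end{equation}

\subsubsection{}
Here is the main step.

\begin{lemma}
\label{step}
Let $r,s\in S$ and $w\in W$ with $H_{wsw^{-1}}\ne H_r$. Let $X$ be a
finite subset of $W$ with $rX=X$. Put $Y=X\cup\{w,ws\}$ and $Z=Y\cup rY$.
Then
$$F_r\,E(Y,X)\simeq E(Z,Y)\quad\text{in }\CK.$$
\end{lemma}

\begin{proof}
Choose $x\in H_{wsw^{-1}}-H_r$ and put
$$y=x\otimes1-1\otimes w^{-1}(x),\qquad\text{so that}\quad y(w)=y(ws)=0.$$
For a finite subset $U$ of $W$, let $D^+(U)$ be the image of
$A^r\otimes_kA$ in $D(U)$. By (\ref{basis}), $1$ and $x\otimes 1$
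generate $D(U)$ as a $D^+(U)$-module. So do $1$ and $y$, because
$y-x\otimes1\in A^r\otimes_kA$. Note that
\begin{equation}
\label{equiv}
f(ru)=r(f(u))\quad\text{for }f\in A^r\otimes_kA\text{ and }u\in W.
\end{equation}

Let $f,f'\in A^r\otimes_kA$. If $f+xf'$ vanishes at $u$ and at $ru$, then
(\ref{equiv}) gives $f(u)+xf'(u)=0=f(u)+r(x)f'(u)$, hence $f(u)=f'(u)=0$.
So, when $rU=U$, both pairs of generators are bases. In particular,
\begin{equation}
\label{stable}
A\otimes_{A^r}D^+(U)\iso D(U)=D^+(U)\oplus yD^+(U)
\quad\text{for }U=X\text{ and }U=Z.
\end{equation}

Since $y$ vanishes on $Y-X$, the restriction map $yD^+(Y)\to yD^+(X)$ is
bijective. An element of $D^+(Y)\cap yD^+(Y)$ restricts to $0$ on $X$ by
(\ref{stable}), so it is $0$. We obtain a decomposition into complexes of
$(A^r,A)$-bimodules
$$E(Y,X)=\underbrace{[D^+(Y)\to D^+(X)]}_{N}\ \oplus\
[yD^+(Y)\iso yD^+(X)].$$

By (\ref{equiv}), the restriction map $D^+(Z)\to D^+(Y)$ is bijective.
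Thus (\ref{stable}) identifies $A\otimes_{A^r}N$ with $E(Z,X)$, and the
multiplication map with the restriction map $E(Z,X)\to E(Y,X)$. By
Lemma~\ref{cocone}, $F_rE(Y,X)$ is isomorphic to the cocone of this map,
$$0\to D(Z)\to D(Y)\oplus D(X)\to D(X)\to0.$$
The component $D(X)\to D(X)$ is $\pm\id$, and cancelling it leaves
$E(Z,Y)$.
\end{proof}

\subsection{Braid relations}
\label{secbraid}
\subsubsection{}
Let $s\ne t$ in $S$ with $m=m_{st}<\infty$, and let
$W'=\langle s,t\rangle$. Put $s_i=s$ for $i$ even and $s_i=t$ for $i$
odd, and
$$w=s_{m-1}\cdots s_1,\qquad T=F_{s_{m-1}}\cdots F_{s_1}.$$
The longest element of $W'$ is $w_0=ws_0=s_mw$.

\begin{prop}
\label{slide}
We have $\,TD_{s_0}\simeq E(W',W'-\{w,w_0\})\simeq D_{s_m}T$ in $\CK$.
\end{prop}

\begin{proof}
The cosets $C_i=s_i\cdots s_1\{1,s\}$, for $0\le i<m$, form a partition
of $W'$, with $C_0=\{1,s\}$ and $C_{m-1}=\{w,w_0\}$. Put
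$X_n=C_0\cup\cdots\cup C_{n-1}$ for $0\le n\le m$. We have
$s_{n+1}X_n=X_n$: this is clear for $n=0,1$, and it passes from $n$ to
$n+2$ because $X_{n+2}=X_n\cup C_n\cup s_{n+1}C_n$.

Let $0\le n\le m-2$. The reflections $s_{n+1}$ and
$(s_n\cdots s_1)s(s_n\cdots s_1)^{-1}$ of $W'$ are distinct, as their
product is $(st)^{\pm(n+1)}$. By (H), Lemma~\ref{step} applies and gives
$$F_{s_{n+1}}E(X_{n+1},X_n)\simeq E(X_{n+2},X_{n+1}).$$
Starting from (\ref{start}), we get $TD_{s_0}\simeq E(X_m,X_{m-1})$,
which is the first isomorphism.

For the pair $(s_m,s_{m-1})$ in place of $(s,t)$, the first isomorphism
reads
$$F_{s_1}\cdots F_{s_{m-1}}D_{s_m}\simeq E(W',W'-\{w^{-1},w_0^{-1}\}).$$
Applying $\tau$ and (\ref{flip}), we get the second one.
\end{proof}

\subsubsection{}
The two alternating products of $m$ factors $F_s$ and $F_t$ are
$TF_{s_0}$ and $F_{s_m}T$.

\begin{prop}
\label{braid}
We have $TF_{s_0}\simeq F_{s_m}T$ in $\CK$.
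\end{prop}

\begin{proof}
For $r\in S$, a morphism $D_r\to A$ is determined by the image of
$1\otimes1$, which has degree $0$. So $\Hom_\CK(D_r,A)=k\mu_r$. By
Proposition~\ref{inverse}, tensoring with $T$ on either side is a
self-equivalence of $\CK$. Hence $\Hom_\CK(TD_{s_0},T)$ is a line, and
the morphisms
$$T\mu_{s_0}:TD_{s_0}\to T\quad\text{and}\quad\mu_{s_m}T:D_{s_m}T\to T$$
are non-zero. Once their sources are identified by
Proposition~\ref{slide}, they differ by an element of $k^\times$. So
their cocones $TF_{s_0}$ and $F_{s_m}T$ are isomorphic.
\end{proof}

\subsection{Coherence}
\label{secrig}
\subsubsection{}
For $s\in S$, consider the cycles of degree $0$
$$z_\Bs=1\otimes x_s-x_s\otimes1\in F_\Bs\quad\text{and}\quad
z_{\Bs^{-1}}=1\otimes1\in F_{\Bs^{-1}}.$$
As complexes of left $A$-modules, with the internal grading forgotten,
$$F_\Bs=Az_\Bs\oplus(A\otimes1\iso A)\quad\text{and}\quad
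F_{\Bs^{-1}}=Az_{\Bs^{-1}}\oplus(A\iso Ac_s),$$
and the first summands are free of rank $1$. So, for $M\in\CK$ and
$\sigma=\Bs^{\pm1}$, the map $-\otimes z_\sigma:M\to MF_\sigma$ is a
homotopy equivalence of complexes of left $A$-modules.

For a word $p=(\sigma_1,\ldots,\sigma_n)$ in the $\Bs^{\pm1}$, put
$F_p=F_{\sigma_1}\cdots F_{\sigma_n}$. By induction on $n$, the
cohomology of $F_p$ is concentrated in degree $0$, and it is a free left
$A$-module with basis the class $z_p$ of
$z_{\sigma_1}\otimes\cdots\otimes z_{\sigma_n}$. For the empty word,
$F_p=A$ and $z_p=1$.

Let $p$ and $q$ be words for the same element of $B_W$. By Propositions
\ref{inverse} and~\ref{braid}, $F_p$ and $F_q$ are isomorphic and
invertible, so that $\Hom_\CK(F_p,F_q)\simeq\End_\CK(A)=k$. An
isomorphism sends $z_p$ to a basis of $H^0(F_q)$, that is, to an element
of $k^\times z_q$. Hence there is a unique morphism
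$$\gamma_{p,q}:F_p\to F_q\quad\text{with}\quad\gamma_{p,q}(z_p)=z_q,$$
and it is an isomorphism. By uniqueness,
\begin{equation}
\label{coherent}
\gamma_{p,p}=\id,\qquad
\gamma_{q,q'}\circ\gamma_{p,q}=\gamma_{p,q'},\qquad
\gamma_{p,q}\otimes\gamma_{p',q'}=\gamma_{pp',qq'}
\end{equation}
whenever the left hand sides are defined.

Choose a word $p(v)$ for each $v\in B_W$, with $p(1)$ empty. Put
$G_v=F_{p(v)}$ and
$$m_{v,v'}=\gamma_{p(v)p(v'),\,p(vv')}:G_vG_{v'}\iso G_{vv'},\qquad
m_1=\id:G_1\to A.$$
By (\ref{coherent}), another choice of words gives canonically isomorphic
data.

\begin{thm}[Rouquier]
\label{action}
The data $(G_v,m_{v,v'},m_1)$ form a monoidal functor from the group
$B_W$, viewed as a discrete monoidal category, to $\CK$. In particular,
$B_W$ acts on $K^b(A\mModgr)$, with $\Bs$ acting by $F_s\otimes_A-$.
\end{thm}

\begin{proof}
By (\ref{coherent}), both $m_{vv',v''}\circ(m_{v,v'}\otimes\id)$ and
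$m_{v,v'v''}\circ(\id\otimes m_{v',v''})$ are equal to
$\gamma_{p(v)p(v')p(v''),\,p(vv'v'')}$, and $m_{1,v}=m_{v,1}=\id$.
\end{proof}

\begin{rem}
In the setting of \cite{Rou}, take for $x_s$ the equation $\alpha_s$ of
the hyperplane of $V$ fixed by $s$. Then $F_{\Bs^{\pm1}}$ are Rouquier's
complexes, and $z_{\Bs^{\pm1}}$ corresponds to $1$ under his
quasi-isomorphisms between $F_{\Bs^{\pm1}}(\pm1)$ and the bimodule $A$
twisted by $s$. So the $\gamma_{p,q}$ are the isomorphisms of
\cite[\S3.3]{Rou}, and the action above is the one constructed there.
\end{rem}

\subsubsection{}
Let $\CB_W$ be the category with one object $G_v$ for each $v\in B_W$,
and with the morphisms of $\CK$. For $f:G_u\to G_v$ and
$f':G_{u'}\to G_{v'}$, put
$$G_v\boxtimes G_{v'}=G_{vv'}\quad\text{and}\quad
f\boxtimes f'=m_{v,v'}\circ(f\otimes f')\circ m_{u,u'}^{-1}.$$

\begin{thm}[Rouquier]
The product $\boxtimes$ makes $\CB_W$ strict monoidal and rigid, the dual
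of $G_v$ being $G_{v^{-1}}$. The isomorphism classes of objects of
$\CB_W$ form a quotient group of $B_W$.
\end{thm}

\begin{proof}
The product is strictly associative and unital on objects by definition,
and on morphisms by Theorem~\ref{action}. Since
$G_v\boxtimes G_{v^{-1}}=G_1=G_{v^{-1}}\boxtimes G_v$, the identity of
$G_1$ serves as evaluation and coevaluation on both sides. Finally, the
map sending $v$ to the class of $G_v$ is multiplicative and surjective.
\end{proof}

\end{document}
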